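\documentclass{amsart}

\usepackage{amssymb, amsthm}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\N{\mathbb N}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\jk}{\operatorname{JK}}
\newcommand{\opZ}{\operatorname{Z}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\coeff}{\operatorname{coeff}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[JK residues and a fixed point equation]{Jeffrey-Kirwan residues and a fixed point equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

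\begin{document}

\begin{abstract}
Ontani and Stoppa showed that abelianised Jeffrey-Kirwan residues compute the Donaldson-Thomas invariants of an acyclic quiver and, when the quiver is complete bipartite, coefficients of the scattering diagram of a log Calabi-Yau surface.

We give a short, elementary proof of both results. The residues, the quiver invariants and the scattering diagram are all read off from the unique solution of one fixed point equation for formal power series.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Jeffrey-Kirwan (JK) residues \cite{brionvergne} which arise in quiver quantum mechanics \cite{beau}, and the two geometric interpretations of them established by Ontani and Stoppa \cite{os}.

Let $Q$ be a finite quiver with no loops or oriented cycles, having $a_{ij}$ arrows from $i$ to $j$. Fix a nonzero dimension vector $d \in \N^{Q_0}$. We regard a stability vector $\zeta \in \R^{Q_0}$ as the linear form $\zeta(e) = \sum_i \zeta_i e_i$, and always normalise it, by adding a constant to its entries, so that $\zeta(d) = 0$. The physical theory provides a rational function
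\begin{equation*}
\opZ_Q(d) = \prod_{i}\prod_{s \neq s'} \frac{u_{i,s'} - u_{i,s}}{u_{i,s} - u_{i,s'} - 1}\; \prod_{i, j}\prod_{s, s'}\Big(\frac{1}{u_{i,s} - u_{j,s'} + R_{ij}} - 1\Big)^{a_{ij}}
\end{equation*}
of variables $u_{i,s}$, $1 \leq s \leq d_i$, depending on parameters $R_{ij}$ called $R$-charges. The quantity studied in \cite{os} is its abelianised JK residue at large $R$-charges, $\jk^{\infty}_{ab}(\opZ_Q(d), \zeta)$, whose definition is recalled in Section \ref{TreeSec}. We write
\begin{equation*}
d! = \prod_i d_i!, \qquad \delta = 1 - \sum_i d_i^2 + \sum_{i,j} a_{ij} d_i d_j.
\end{equation*}
The integer $\delta$ is the dimension of the moduli space of stable representations with dimension vector $d$, whenever this is nonempty.

\begin{rmk}\label{regularityRmk}
JK residues are defined under a genericity condition. Let $\mathfrak{A}$ be the set of roots and weights, that is, of nonzero forms $u_{i,s} - u_{j,s'}$ with $i = j$ or $a_{ij} > 0$. One calls $\zeta$ \emph{regular} for $d$ if its lift $\widehat{\zeta} = \sum_{i,s} \zeta_i u_{i,s}$ is not a linear combination of fewer than $\sum_i d_i - 1$ elements of $\mathfrak{A}$. This is the hypothesis of \cite{os}. It is weaker than coprimality of $d$ and $\zeta$.
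\end{rmk}

\subsection{Quivers}
The first interpretation involves the generalised Donaldson-Thomas invariant $\bar{\chi}_Q(d, \zeta)$ of \cite{js}.

\begin{thm}[\cite{os}, Theorem 1.2]\label{QuiverThm}
If $\zeta$ is regular for $d$, then
\begin{equation*}
\frac{1}{d!}\jk^{\infty}_{ab}(\opZ_Q(d), \zeta) = \bar{\chi}_Q(d, \zeta).
\end{equation*}
\end{thm}

The proof in \cite{os} expresses the residue through spanning trees. It then appeals to Weist's torus localisation \cite{weist} and to the Manschot-Pioline-Sen (MPS) formula \cite{mps, rsw}. Mozgovoy and Reineke \cite{mr} have derived the MPS formula from wall-crossing for abelian representations. For the residue without abelianisation, which we do not treat, see Ontani's later work \cite{ontani}, based on equivariant JK localisation.

\subsection{Log CY surfaces}
Suppose now that $Q = K(\ell_1, \ell_2)$ is complete bipartite: it has a set $I$ of $\ell_1$ sources, a set $J$ of $\ell_2$ sinks, and one arrow from every source to every sink. Put $|d| = (\sum_I d_i, \sum_J d_j) \in \N^2$. A \emph{nontrivial compatible} stability vector takes one value on $I$ and a strictly smaller value on $J$.

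Let $(Y, D)$ be a rational surface with an anticanonical cycle, such that $U = Y \setminus D$ is affine. Gross, Hacking and Keel (GHK) \cite{ghk} construct a mirror family $\X \to S$ to $U$, whose smooth fibres carry a holomorphic symplectic form $\Omega$. Given a toric model of $(Y, D)$, the family is encoded by a consistent scattering diagram $\bar{\fD}$ in $\R^2$. The mirror map matches the periods of $\Omega$ with a complexified K\"ahler class $[B + {\rm i}\omega]$ on $U$. Our conventions are fixed in Section \ref{GHKSec}.

\begin{thm}[\cite{os}, Theorem 1.4]\label{MainThm}
Let $Q$ be complete bipartite and let $\zeta$ be nontrivial compatible. There is an affine log Calabi-Yau surface $U = Y \setminus D$, depending only on $Q$, with a toric model over $(\PP^2, L_1 + L_2 + L_3)$, which has the following properties.
\begin{enumerate}
\item[$(i)$] The weight functions of $\bar{\fD}$ are indexed by primitive vectors $p \in \N^2$, and are sums over dimension vectors of the form
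\begin{equation*}
f_p = \exp\Big(\sum_{k > 0}\sum_{|d| = kp} k\, c_d\, z^d\, t_p^k\Big), \qquad z^d = \exp\big(2\pi {\rm i}\int_{\tilde{\beta}(d)} \Omega\big).
\end{equation*}
Here $\tilde{\beta}(d) \in H_2(\X_s, \Z)$ is determined by $d$, and $t_p$ is a monomial depending only on $p$, which is suppressed in the statement in \cite{os}.
\item[$(ii)$] If $\zeta$ is regular for $d$, then
\begin{align}
c_d z^d &= \frac{(-1)^{\delta}}{d!}\jk^{\infty}_{ab}(\opZ_Q(d), \zeta)\exp\big(2\pi {\rm i}\int_{\tilde{\beta}(d)} \Omega\big)\label{MainJK}\\
&= N_{\beta(d)}(Y, D)\exp\big(2\pi {\rm i}\int_{\beta(d)} [B + {\rm i}\omega]\big),\label{MainGW}
\end{align}
where $N_{\beta(d)}(Y, D)$ is a relative genus $0$ Gromov-Witten invariant of a toric blowup of $Y$, in a degree $\beta(d)$ determined by $d$.
\end{enumerate}
\end{thm}

Part of the assertion of \cite{os} is that \eqref{MainJK} can be established without Theorem \ref{QuiverThm}. Our proof of Theorem \ref{MainThm} does not use quiver representations at all. The two theorems together give the following (\cite{os}, Corollary 1.6).

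\begin{cor}\label{MainCor}
In the situation of Theorem \ref{MainThm} $(ii)$, we have $\bar{\chi}_Q(d, \zeta) = (-1)^{\delta} c_d$.
\end{cor}

The substance of Theorem \ref{MainThm} is \eqref{MainJK}. In \cite{os} it is obtained by analytic continuation of flat sections in the isomonodromic families of \cite{fgs}, combined with the Gromov-Witten degeneration formula and the correspondences with quiver invariants of \cite{rsw, rw}. If one gives up independence, it also follows from Theorem \ref{QuiverThm} and the description of scattering diagrams by quiver moduli \cite{reinekePoisson, rw}; see \cite{os}, Remark 1.7. Filippini and Stoppa \cite{fs} use Maurer-Cartan asymptotics to express general scattering diagrams through the residues of different meromorphic forms.

\subsection{Outline of the proofs}\label{outline}
Let $\fm$ be the maximal ideal of $\Q[\![x]\!] = \Q[\![x_i : i \in Q_0]\!]$. For a power series $f$, write $[f]_{\leq}$, $[f]_{>}$ and $[f]_0$ for the sum of its terms in those monomials $x^e$ with $\zeta(e) \leq 0$, $\zeta(e) > 0$ and $\zeta(e) = 0$ respectively. Everything rests on the system
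\begin{equation}\label{FixedPoint}
X_i = x_i \exp\Big(\sum_{j} a_{ij}\,[\log(1 + X_j)]_{\leq} + \sum_j a_{ji}\,[\log(1 + X_j)]_{>}\Big), \qquad i \in Q_0,
\end{equation}
in unknowns $X_i \in \fm$. It has exactly one solution, because the $X_j$ modulo $\fm^k$ determine the right hand side modulo $\fm^{k+1}$. We produce this solution in three ways.
\begin{itemize}
\item By iteration it is a sum over rooted trees, and these are the trees counted by the JK residue (Sections \ref{TreeSec} and \ref{FixedPointSec}).
\item It comes from splitting each representation of $Q$ into a positive and a nonpositive part (Section \ref{QuiverSec}).
\item For complete bipartite $Q$, it comes from applying the consistency relation of $\bar{\fD}$ to the variables $x_i$ and taking logarithms (Section \ref{CompletionSec}).
\end{itemize}
The theorems follow by comparing the coefficients of $x^d$ in $\log(1 + X_i)$. In particular the MPS weights $(-1)^{l-1}/l^2$ are not an input: they come from the Taylor series of the logarithm.

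Thus connections, degeneration, torus localisation, the MPS formula and the correspondences of \cite{reinekePoisson, rsw, rw} all drop out of the argument. From \cite{os} we take only definitions. The results we quote are standard facts on quiver moduli and virtual Poincar\'e polynomials and, just as in \cite{os}, the known meaning of $\bar{\fD}$ in terms of Gromov-Witten invariants and periods. The latter plays no role in computing $c_d$.

\begin{rmk}
We do not know of an earlier occurrence of \eqref{FixedPoint}, but its ingredients have a history. It is an algebraic counterpart of the integral equation of Gaiotto, Moore and Neitzke, with projections onto monomials in place of integrals along rays. Their expansion in rooted trees (\cite{gmn}, Appendix C) also underlies \cite{fgs, os}. Factorising a series by projecting its logarithm is the classical Wiener-Hopf method. Reading \cite{reading} computes certain wall functions by evaluating a consistency relation on a monomial. The residue computation of Section \ref{TreeSec} is that of \cite{beau, os}, and the resulting tree formula for Euler characteristics goes back to \cite{rsw}. Section \ref{QuiverSec} uses a two-step form of Reineke's Harder-Narasimhan recursion \cite{reinekeHN}, together with the device of dividing a generating series by its $q$-shift, familiar from \cite{er, reinekePoisson}.
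\end{rmk}

\section{JK residues and stable trees}\label{TreeSec}

In this Section we define the abelianised residue and evaluate it. Regularity will only be used through the following observation.

\begin{lem}\label{RegularLem}
If $\zeta$ is regular for $d$, then $d$ is not a sum of $r \geq 2$ nonzero dimension vectors $e^1, \ldots, e^r$ which have connected support and satisfy $\zeta(e^k) = 0$.
\end{lem}

\begin{proof}
Given such a sum, divide the variables $u_{i,s}$ into $r$ blocks, the $k$th containing $e^k_i$ variables over each vertex $i$. Viewing the elements of $\mathfrak{A}$ as edges makes each block a connected graph. The coefficients of $\widehat{\zeta}$ add up to zero on each block, so $\widehat{\zeta}$ is a combination of the edges of one spanning tree per block. There are only $\sum_i d_i - r$ such edges, contrary to regularity.
\end{proof}

A \emph{multiplicity vector} $m \vdash e$ is a collection of integers $m_{i,l} \geq 0$, for $i \in Q_0$ and $l \geq 1$, such that $\sum_l l\, m_{i,l} = e_i$. Its weight is
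\begin{equation*}
\kappa(m) = \prod_{i, l}\frac{1}{m_{i,l}!}\Big(\frac{(-1)^{l-1}}{l^2}\Big)^{m_{i,l}}.
\end{equation*}
The quiver $Q(m)$ has $m_{i,l}$ labelled vertices of \emph{type} $(i, l)$. Writing $(i_v, l_v)$ for the type of $v$, it has $a_{vw} = l_v l_w a_{i_v i_w}$ arrows from $v$ to $w$. For a subquiver $\Gamma$ we put $\zeta(\Gamma) = \sum_{v \in \Gamma_0} l_v \zeta_{i_v}$.

Assume that $\zeta$ is regular for $d$. Let $m \vdash d$, and let $n + 1$ be the number of vertices of $Q(m)$. On $\C^{Q(m)_0}/\C \cong \C^n$ consider the function
\begin{equation*}
\opZ_{m, R} = (-1)^{n}\prod_{a_{vw} > 0}\Big(1 - \frac{1}{h_{vw}}\Big)^{a_{vw}}, \qquad h_{vw} = u_v - u_w + R_{vw}.
\end{equation*}
The product is over the arrows of the reduced quiver $\bar{Q}(m)$, in which parallel arrows are identified. We take $R$ generic: its signed sum around every unoriented cycle of $\bar{Q}(m)$ is nonzero. A set of forms $u_v - u_w$ is independent exactly when it contains no cycle. So the isolated intersection points of the hyperplanes $h_{vw} = 0$ correspond to the spanning trees $\bar{T}$ of $\bar{Q}(m)$, and only the $n$ hyperplanes of $\bar{T}$ pass through the point of $\bar{T}$. Their equations are coordinates with Jacobian $\pm 1$.

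At such a normal crossing the JK residue \cite{brionvergne} is, by definition, the coefficient of $\prod_{\bar{T}} h_{vw}^{-1}$ in the Laurent expansion if $\sum_v l_v \zeta_{i_v} u_v$ is a positive combination of the forms $u_v - u_w$ of $\bar{T}$, and zero otherwise. We let $\jk(\opZ_{m,R}, \zeta)$ be the sum of these local residues.

\begin{definition}[\cite{beau}; \cite{os}, Section 4]\label{JKDef}
The abelianised JK residue at large $R$-charges is
\begin{equation*}
\jk^{\infty}_{ab}(\opZ_Q(d), \zeta) = (-1)^{\delta}\, d!\sum_{m \vdash d}\kappa(m)\lim_{\lambda \to +\infty}\jk(\opZ_{m, \lambda R}, \zeta).
\end{equation*}
\end{definition}

\begin{rmk}
The function $\opZ_{m,R}$ and the positivity condition are those of \cite{os}, Section 3, after the change of variables $u \mapsto -u$. The sign $(-1)^{\delta}$ converts the normalisation used from that Section onwards into the one in which Theorems 1.2 and 1.4 of \cite{os} are stated.
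\end{rmk}

Let $T$ be a spanning tree of $Q(m)$ itself, so that parallel arrows are now distinguished. Deleting an arrow cuts $T$ into a tail component and a head component. Their values of $\zeta$ are opposite, and they are \emph{nonzero} by Lemma \ref{RegularLem}. We call $T$ \emph{stable} if $\zeta$ is negative on the head component of every arrow, and we set
\begin{equation*}
\tau(d) = \sum_{m \vdash d}\kappa(m)\,\#\{\text{stable spanning trees of } Q(m)\}.
\end{equation*}

\begin{prop}\label{JKProp}
If $\zeta$ is regular for $d$, then $\frac{1}{d!}\jk^{\infty}_{ab}(\opZ_Q(d), \zeta) = (-1)^{\delta}\tau(d)$.
\end{prop}

\begin{proof}
Expand $\sum_v l_v\zeta_{i_v}u_v$ in the basis given by $\bar{T}$. Evaluating on the indicator function of the tail component of an arrow shows that the coefficient of that arrow is the value of $\zeta$ on this component. So the positivity condition says that $\bar{T}$ is stable.

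Use the $h_{vw}$ of $\bar{T}$ as coordinates. For the $R$-charges $\lambda R$, every other $h_{vw}$ is a fixed linear form in these coordinates plus $\lambda$ times a nonzero cycle sum. Its factor in $\opZ_{m, \lambda R}$ therefore tends to $1$ uniformly on the closed unit polydisc. By Cauchy's formula, the local residue at a stable $\bar{T}$ tends to
\begin{equation*}
(-1)^n\prod_{\bar{T}}\operatorname{Res}_{h = 0}\Big(1 - \frac{1}{h}\Big)^{a_{vw}} = \prod_{\bar{T}} a_{vw}.
\end{equation*}
This is the number of spanning trees of $Q(m)$ lying over $\bar{T}$.
\end{proof}

\section{Rooted trees and the fixed point equation}\label{FixedPointSec}

In this Section we solve \eqref{FixedPoint} by a sum over trees. We write $\coeff_d$ for the coefficient of $x^d$.

Let $m$ be any nonzero multiplicity vector, and let $T$ be a spanning tree of $Q(m)$ with a chosen root. The \emph{branch} of an arrow $\alpha$ is the component $\Gamma$ of $T \setminus \{\alpha\}$ not containing the root. We call the rooted tree \emph{admissible} if, for every $\alpha$, we have $\zeta(\Gamma) \leq 0$ when $\Gamma$ contains the head of $\alpha$, and $\zeta(\Gamma) > 0$ when $\Gamma$ contains its tail.

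\begin{prop}\label{TreeProp}
Let $(X_i)$ be the solution of \eqref{FixedPoint}. If $\zeta$ is regular for $d$, then
\begin{equation*}
\coeff_d\log(1 + X_i) = d_i\,\tau(d) \quad\text{for all } i \in Q_0.
\end{equation*}
\end{prop}

\begin{proof}
Let $t_{i,l}(m)$ be the number of admissible rooted spanning trees of $Q(m)$ whose root has type $(i,l)$, and put
\begin{equation*}
W_{i,l} = \sum_{e \neq 0}\sum_{m \vdash e}\kappa(m)\, t_{i,l}(m)\, x^e, \qquad W_i = \sum_{l \geq 1} l\, W_{i,l}.
\end{equation*}
Thus $W_{i,l}$ is an exponential generating function of labelled trees, in which each vertex of type $(j, l')$ has weight $(-1)^{l'-1}x_j^{l'}/(l')^2$.

An admissible tree with root of type $(i,l)$ consists of that root and an unordered set of admissible rooted trees $\Gamma$, each joined to it by one arrow. If the root of $\Gamma$ has type $(j, l')$, there are $l l' a_{ij}$ choices for this arrow when $\zeta(\Gamma) \leq 0$, and $l l' a_{ji}$ choices when $\zeta(\Gamma) > 0$. The exponential formula (\cite{stanley}, Section 5.1) gives
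\begin{equation*}
W_{i,l} = \frac{(-1)^{l-1}}{l^2}\,(X'_i)^l, \quad\text{where}\quad X'_i = x_i\exp\Big(\sum_j a_{ij}[W_j]_{\leq} + \sum_j a_{ji}[W_j]_{>}\Big).
\end{equation*}
Multiplying by $l$ and summing, we get $W_i = \log(1 + X'_i)$. Hence $(X'_i)$ solves \eqref{FixedPoint}, and so
\begin{equation}\label{TreeExpansion}
\log(1 + X_i) = W_i.
\end{equation}

Now let $m \vdash d$. The two sides of each arrow of a spanning tree have opposite, nonzero values of $\zeta$. So the tree is admissible if and only if it is stable, whatever the root. Each stable tree is therefore counted in $W_i$ with the factor $\sum_l l\, m_{i,l} = d_i$.
\end{proof}

\section{Proof of Theorem \ref{QuiverThm}}\label{QuiverSec}

In this Section we solve \eqref{FixedPoint} using representations of $Q$. We write $P(Z) \in \Z[q^{1/2}]$ for the virtual Poincar\'e polynomial of a complex variety $Z$, that is, its Hodge-Deligne polynomial with both variables set to $q^{1/2}$. It is additive under stratifications, multiplicative in Zariski locally trivial fibrations, and unchanged by bijective morphisms. Moreover $P(\mathbb{A}^1) = q$, and $P(Z)$ becomes the Euler characteristic $\chi(Z)$ at $q^{1/2} = 1$.

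Call a representation \emph{positive} if $\zeta > 0$ on all its nonzero quotients, and \emph{nonpositive} if $\zeta \leq 0$ on all its subrepresentations. These conditions define open subsets $\Rep^{>}_e$, $\Rep^{\leq}_e$ of the affine space $\Rep_e$ of representations with dimension vector $e$. The semistable representations are the nonpositive ones with $\zeta(e) = 0$.

Put $a(c, b) = \sum_{i,j} a_{ij}c_i b_j$ and $(e)_q = \prod_i\prod_{k=1}^{e_i}(q^k - 1)$. We work with power series over $\Q(q^{1/2})$, multiplied by the associative rule $x^c x^b = q^{a(c,b)}x^{c+b}$, and we set
\begin{equation*}
A = \sum_e\frac{q^{a(e,e)}}{(e)_q}x^e, \qquad A_{\leq} = \sum_e\frac{P(\Rep^{\leq}_e)}{(e)_q}x^e, \qquad A_{>} = \sum_e\frac{P(\Rep^{>}_e)}{(e)_q}x^e.
\end{equation*}

\begin{lem}\label{SplitLem}
We have $A = A_{\leq}A_{>}$.
\end{lem}

\begin{proof}
Every representation $V$ has a unique positive subrepresentation $V'$ with $V/V'$ nonpositive. For existence, take $V'$ minimal among the subrepresentations maximising $\zeta$. For uniqueness, note that a map from a positive to a nonpositive representation vanishes, as one sees from its image.

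The variety of such pairs $(V, V')$, with $V \in \Rep_e$, $\dim V' = b$ and $c = e - b$, is a Zariski locally trivial fibration over $\prod_i\operatorname{Gr}(b_i, e_i)$ with fibre $\Rep^{\leq}_c \times \Rep^{>}_b \times\, \mathbb{A}^{a(c,b)}$. The disjoint union of these varieties maps bijectively to $\Rep_e$. Therefore
\begin{equation*}
q^{a(e,e)} = \sum_{c + b = e}\frac{(e)_q}{(c)_q(b)_q}\,q^{a(c,b)}P(\Rep^{\leq}_c)P(\Rep^{>}_b).\qedhere
\end{equation*}
\end{proof}

For $\lambda \in \N^{Q_0}$, let $\sigma^{\lambda}$ be the algebra automorphism $x^e \mapsto q^{\lambda\cdot e}x^e$, and put
\begin{equation*}
G^{\lambda} = A_{\leq}^{-1}\,\sigma^{\lambda}(A_{\leq}), \qquad F^{\lambda} = \sigma^{\lambda}(A_{>})\,A_{>}^{-1}.
\end{equation*}
Both series have constant term $1$. The other monomials have $\zeta \leq 0$ in $G^{\lambda}$, and $\zeta > 0$ in $F^{\lambda}$. By definition,
\begin{equation}\label{Cocycle}
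G^{\lambda + \mu} = G^{\lambda}\sigma^{\lambda}(G^{\mu}), \qquad F^{\lambda + \mu} = \sigma^{\lambda}(F^{\mu})F^{\lambda}.
\end{equation}
We identify a vertex $i$ with its unit vector, and write $\sigma_i$, $G_i$, $F_i$ when $\lambda = i$.

\begin{prop}\label{QuiverProp}
The coefficients of $G_i$ and $F_i$ lie in $\Z[q]$. Their specialisations $\bar{G}_i$, $\bar{F}_i$ at $q = 1$ satisfy $\bar{G}_i\bar{F}_i = 1 + X_i$, where $(X_i)$ is the solution of \eqref{FixedPoint}.
\end{prop}

\begin{proof}
Let $\lambda_i = (a_{ij})_j$ and $\mu_i = (a_{ji})_j$. Since $Q$ has no loops, the formula for $A$ gives the first equality in
\begin{equation*}
\sigma_i(A) - A = \sum_e q^{a(i,e) + a(e,i)}\coeff_e(A)\,x^{e + i} = \sigma^{\lambda_i}(A_{\leq})\,x_i\,\sigma^{\mu_i}(A_{>}).
\end{equation*}
The second follows from Lemma \ref{SplitLem}, because for $c + b = e$ we have
\begin{equation*}
\sigma^{\lambda_i}(x^c)\,x_i\,\sigma^{\mu_i}(x^b) = q^{a(i,e) + a(e,i)}q^{a(c,b)}x^{e+i}.
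\end{equation*}
Multiplying by $A_{\leq}^{-1}$ on the left and by $A_{>}^{-1}$ on the right, we obtain
\begin{equation}\label{qEquation}
G_iF_i = 1 + G^{\lambda_i}x_iF^{\mu_i}.
\end{equation}

Suppose that all $G_j$, $F_j$ have coefficients in $\Z[q]$ in total degrees less than $k$, where $k \geq 1$. By \eqref{Cocycle}, the right hand side of \eqref{qEquation} has coefficients in $\Z[q]$ in degree $k$. Hence so does $G_i + F_i$. But $G_i$ and $F_i$ share no nonconstant monomial, so the first claim follows by induction.

At $q = 1$ the product is commutative and each $\sigma^{\lambda}$ is the identity. So \eqref{Cocycle} and \eqref{qEquation} give
\begin{equation*}
\bar{G}_i\bar{F}_i - 1 = x_i\prod_j\bar{G}_j^{\,a_{ij}}\bar{F}_j^{\,a_{ji}}.
\end{equation*}
Since $\log\bar{G}_j = [\log(\bar{G}_j\bar{F}_j)]_{\leq}$ and $\log\bar{F}_j = [\log(\bar{G}_j\bar{F}_j)]_{>}$, this is \eqref{FixedPoint}.
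\end{proof}

To conclude we use the following standard facts \cite{king, reinekeHN, js}. If all semistable points of $\Rep_d$ are stable, then they form a principal bundle with group $\GL_d/\C^*$, where $\GL_d = \prod_i\GL_{d_i}(\C)$, over a smooth projective variety $\M$. This is empty or has dimension $\delta$, and $\bar{\chi}_Q(d, \zeta) = (-1)^{\delta}\chi(\M)$.

\begin{proof}[Proof of Theorem \ref{QuiverThm}]
Let $\Lambda$ be the monoid of dimension vectors of semistable representations. A semistable representation is an iterated extension of stable ones, and these have connected support. By Lemma \ref{RegularLem}, all semistable points of $\Rep_d$ are stable, and $d$ is not a sum of two nonzero elements of $\Lambda$.

The projection $[\,\cdot\,]_0$ is multiplicative on series supported in $\zeta \leq 0$. With $A_0 = [A_{\leq}]_0$, this gives $[G_i]_0 = A_0^{-1}\sigma_i(A_0)$ and, by Proposition \ref{QuiverProp}, $[\log(1 + X_i)]_0 = \log[\bar{G}_i]_0$. These series are supported on $\Lambda$, so no product of nonconstant terms contributes to $x^d$. Thus
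\begin{equation}\label{Coefficient}
\coeff_d\log(1 + X_i) = \Big((q^{d_i} - 1)\frac{P(\Rep^{\leq}_d)}{(d)_q}\Big)\Big|_{q = 1}.
\end{equation}

If $\M$ is nonempty then $d$ has connected support, so it is primitive by Lemma \ref{RegularLem}. Some character $\prod_i\det^{k_i}$ of $\GL_d$ then restricts to the identity on $\C^*$. This makes $\GL_d/\C^*$ a direct factor of $\GL_d$, so its principal bundles are Zariski locally trivial. Whether or not $\M$ is empty, we find
\begin{equation*}
P(\Rep^{\leq}_d) = P(\M)\,q^{\sum_i\binom{d_i}{2}}\frac{(d)_q}{q - 1},
\end{equation*}
and \eqref{Coefficient} equals $d_i\,\chi(\M)$. Choosing $i$ with $d_i > 0$, Proposition \ref{TreeProp} gives $\tau(d) = \chi(\M)$. The Theorem now follows from Proposition \ref{JKProp}.
\end{proof}

\begin{rmk}
As an illustration, take three arrows $1 \to 2$, $d = (2,3)$ and $\zeta = (3,-2)$. Write $x = x_1$, $y = x_2$. Iterating \eqref{FixedPoint} gives $X_2 = y + 3xy(1 + 3y) + O(x^2)$, and then
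\begin{equation*}
X_1 = x(1 + y)^3 + 18x^2y^2(1 + y)^2 + O(x^3).
\end{equation*}
The coefficient of $x^2y^3$ in $\log(1 + X_1)$ is $36 - 10 = 2\cdot 13$, and we recover the well known value $\chi(\M) = 13$.
\end{rmk}

\section{Background on the GHK family}\label{GHKSec}

In this Section we introduce the surface $U$ and state what we quote about its mirror. From now on $Q = K(\ell_1, \ell_2)$, and the letters $i$, $j$, $v$ denote a source, a sink and an arbitrary vertex respectively.

Let $L_1 + L_2 + L_3$ be the toric boundary of $\PP^2$, with ray generators $\nu_1, \nu_2, \nu_3$. Take coordinates $(\xi, \eta)$ on $\PP^2 \setminus L_3$ with $L_1 = \{\xi = 0\}$, $L_2 = \{\eta = 0\}$. Let $Y$ be the blowup at distinct points $(0, \eta_i)$, $i \in I$, and $(\xi_j, 0)$, $j \in J$, other than the origin. Denote the exceptional curves by $E_v$, and the strict transform of the boundary by $D = D_1 + D_2 + D_3$. The complement is affine:
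\begin{equation*}
U = Y \setminus D \cong \Big\{\xi\xi' = \prod_{i}(\eta - \eta_i),\ \ \eta\eta' = \prod_j(\xi - \xi_j)\Big\} \subset \mathbb{A}^4.
\end{equation*}

\subsection{The scattering diagram}
In the notation of \cite{ghk}, Section 3, set
\begin{equation*}
x_i = z^{(\nu_1, \bar{\varphi}(\nu_1) - [E_i])}, \qquad x_j = z^{(\nu_2, \bar{\varphi}(\nu_2) - [E_j])}.
\end{equation*}
These monomials are algebraically independent, and $\bar{\fD}$ is the consistent completion of the diagram with the two initial functions
\begin{equation*}
f_{(1,0)} = \prod_{i}(1 + x_i), \qquad f_{(0,1)} = \prod_{j}(1 + x_j).
\end{equation*}
Concretely (\cite{gps}, Section 1), it has a weight function $f_p \in 1 + \fm$ for each primitive $p = (p_1, p_2) \in \N^2$, which involves only monomials $x^e$ with $|e| \in \N p$. The corresponding automorphism of $\Q[\![x]\!]$ is
\begin{equation*}
\theta_p(x_i) = x_if_p^{-p_2}, \qquad \theta_p(x_j) = x_jf_p^{\,p_1}.
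\end{equation*}
It fixes $f_p$, so its inverse is obtained by inverting $f_p$. The $f_p$ are characterised by the \emph{consistency relation}
\begin{equation}\label{Consistency}
\theta_{(1,0)}\circ\theta_{(0,1)} = \theta_{(0,1)}\circ\cdots\circ\theta_p\circ\cdots\circ\theta_{(1,0)}.
\end{equation}
The right hand side runs over all $p$, with slopes $p_2/p_1$ decreasing from left to right, and is finite modulo each power of $\fm$. We define $c_d$ by
\begin{equation}\label{cdDef}
\log f_p = \sum_{k > 0}\sum_{|d| = kp} k\,c_d\,x^d.
\end{equation}

\subsection{Gromov-Witten invariants}
Suppose $|d| = kp$. Let $\pi\!: \tilde{Y} \to Y$ be a toric blowup whose boundary has a component $C$ corresponding to the ray through $-(p_1\nu_1 + p_2\nu_2)$. Let $\beta(d) \in H_2(\tilde{Y}, \Z)$ be the class with intersection number $d_v$ with each $E_v$, $k$ with $C$, and $0$ with the other boundary components. The relative invariant $N_{\beta(d)}(Y, D)$ virtually counts genus $0$ curves of this class meeting $C$ at a single unspecified point. The theorem of Gross, Pandharipande and Siebert (\cite{gps}, Theorem 5.4; see also \cite{ghk}, Section 3) states that
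\begin{equation}\label{GPS}
c_d = N_{\beta(d)}(Y, D).
\end{equation}

\subsection{Periods}
Let $D^{\perp} \subset H_2(Y, \Z)$ be the lattice orthogonal to $D_1, D_2, D_3$. For a smooth fibre $\X_s$ over the dense torus of $S$, the quotient of $H_2(\X_s, \Z)$ by the class of a distinguished real torus is identified with $D^{\perp}$. Normalise $\Omega$ to have period $1$ on that torus. If $\tilde{\gamma} \in H_2(\X_s, \Z)$ lifts $\gamma \in D^{\perp}$, then
\begin{equation}\label{Periods}
z^{\gamma} = \exp\big(2\pi {\rm i}\int_{\tilde{\gamma}}\Omega\big) = \exp\big(2\pi {\rm i}\int_{\gamma}[B + {\rm i}\omega]\big).
\end{equation}
The first equality is the period formula for the GHK family (\cite{ghk}, Section 0.5; \cite{laizhou, ruddat}). The second expresses the mirror map $s = \exp(2\pi {\rm i}[B + {\rm i}\omega])$.

Fix reference vertices $i_0 \in I$, $j_0 \in J$, and put
\begin{equation*}
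\gamma(d) = \sum_i d_i[E_{i_0} - E_i] + \sum_j d_j[E_{j_0} - E_j] \in D^{\perp}.
\end{equation*}
Let $\tilde{\beta}(d)$ be a lift of $\gamma(d)$, and write $z^d = z^{\gamma(d)}$, $t_p = x_{i_0}^{p_1}x_{j_0}^{p_2}$. Then
\begin{equation}\label{Monomials}
x^d = z^d\,t_p^k \quad\text{for } |d| = kp.
\end{equation}
The class $[B + {\rm i}\omega]$ on $U$ is restricted from $Y$, where it is determined up to the span of $D_1, D_2, D_3$. We use the unique extension vanishing on $E_{i_0}$, $E_{j_0}$ and the class of a line. As $\pi_*\beta(d) - \gamma(d)$ is a combination of these three classes,
\begin{equation}\label{Kahler}
\int_{\beta(d)}[B + {\rm i}\omega] = \int_{\gamma(d)}[B + {\rm i}\omega].
\end{equation}

\begin{rmk}
In \cite{os} the reference curves come from two extra blowups, so that $z^d$ determines $d$ and the factor $t_p^k$ can be dropped. This amounts to the above for $K(\ell_1 + 1, \ell_2 + 1)$, restricted to dimension vectors vanishing at $i_0$ and $j_0$. The numbers $c_d$ are the same, as one sees by putting $x_{i_0} = x_{j_0} = 0$ in \eqref{Consistency}.
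\end{rmk}

\section{Scattering and completion of the proofs}\label{CompletionSec}

In this Section we solve \eqref{FixedPoint} using the consistency relation. Fix a primitive vector $p$ with $p_1, p_2 > 0$, and take $\zeta_i = p_2$ on sources, $\zeta_j = -p_1$ on sinks. Up to a positive factor, this is the only nontrivial compatible stability vector which vanishes on the $d$ with $|d| \in \N p$.

\begin{prop}\label{ScatteringProp}
The solution of \eqref{FixedPoint} satisfies
\begin{equation*}
p_2\log f_p = \sum_{j \in J}[\log(1 + X_j)]_0.
\end{equation*}
\end{prop}

\begin{proof}
Write the right hand side of \eqref{Consistency} as $\Theta_{\leq}\circ\Theta_{>}$, where $\Theta_{\leq}$ consists of $\theta_p$ and all the factors to its left. The weight functions occurring in $\Theta_{\leq}$ lie in $1 + [\fm]_{\leq}$, and those occurring in $\Theta_{>}$ lie in $1 + [\fm]_{>}$. Each of $[\fm]_{\leq}$, $[\fm]_{>}$ is closed under multiplication. It follows that, for every vertex $v$,
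\begin{equation}\label{Supports}
\log\big(\Theta_{\leq}^{-1}(x_v)/x_v\big) \in [\fm]_{\leq}, \qquad \log\big(\Theta_{>}(x_v)/x_v\big) \in [\fm]_{>}.
\end{equation}

By \eqref{Consistency} we can define an automorphism in two ways,
\begin{equation*}
\Psi = \Theta_{\leq}^{-1}\circ\theta_{(1,0)} = \Theta_{>}\circ\theta_{(0,1)}^{-1}.
\end{equation*}
Set $X_v = \Psi(x_v)$. Since $\theta_{(1,0)}$ fixes the $x_i$ and $\theta_{(0,1)}$ fixes the $x_j$, the two expressions for $\Psi$ give
\begin{align*}
X_i &= \Theta_{\leq}^{-1}(x_i) = \Theta_{>}(x_i)\prod_{j \in J}(1 + X_j),\\
X_j &= \Theta_{>}(x_j) = \Theta_{\leq}^{-1}(x_j)\prod_{i \in I}(1 + X_i).
\end{align*}
Divide by $x_i$, respectively $x_j$, and take logarithms. Then apply $[\,\cdot\,]_{\leq}$ to the first line and $[\,\cdot\,]_{>}$ to the second. By \eqref{Supports}, the result is
\begin{equation}\label{Bipartite}
\log\frac{X_i}{x_i} = \sum_{j \in J}[\log(1 + X_j)]_{\leq}, \qquad \log\frac{X_j}{x_j} = \sum_{i \in I}[\log(1 + X_i)]_{>}.
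\end{equation}
This is \eqref{FixedPoint} for $K(\ell_1, \ell_2)$, so $(X_v)$ is its solution.

Finally write $\Theta_{\leq} = \Theta_{<}\circ\theta_p$. The nonconstant monomials in the weight functions of $\Theta_{<}$ have $\zeta < 0$. Hence
\begin{equation*}
X_i = \theta_p^{-1}\big(\Theta_{<}^{-1}(x_i)\big) = x_if_p^{\,p_2}(1 + g),
\end{equation*}
where all monomials of $g$ have $\zeta < 0$. So $[\log(X_i/x_i)]_0 = p_2\log f_p$, and the claim follows from the first equation in \eqref{Bipartite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Take $U$ as in Section \ref{GHKSec}. Part $(i)$ is \eqref{cdDef}, rewritten by means of \eqref{Monomials} and \eqref{Periods}. The equality between $c_dz^d$ and \eqref{MainGW} follows from \eqref{GPS}, \eqref{Periods} and \eqref{Kahler}. By Proposition \ref{JKProp}, the remaining identity \eqref{MainJK} says that $c_d = \tau(d)$.

Write $|d| = kp$. If $p_1, p_2 > 0$, take the coefficient of $x^d$ in Proposition \ref{ScatteringProp} and apply Proposition \ref{TreeProp}:
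\begin{equation*}
kp_2\,c_d = \sum_{j \in J} d_j\,\tau(d) = kp_2\,\tau(d).
\end{equation*}
If $p_1p_2 = 0$, then $\zeta$ vanishes on the support of $d$. By Lemma \ref{RegularLem}, $d$ is a unit vector, and $c_d = 1 = \tau(d)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MainCor}]
Combine Theorem \ref{QuiverThm} with \eqref{MainJK}.
\end{proof}

\begin{rmk}
Regularity was used neither in \eqref{TreeExpansion} nor in Proposition \ref{ScatteringProp}. So for \emph{every} $d$ with $|d| = kp$ and $p_1, p_2 > 0$ we have
\begin{equation*}
c_d = \frac{1}{kp_2}\sum_{m \vdash d}\kappa(m)\sum_{j \in J}\sum_{l \geq 1} l\,t_{j,l}(m),
\end{equation*}
where $t_{j,l}(m)$ counts admissible rooted trees, as in Section \ref{FixedPointSec}. The argument therefore also computes the coefficients of $\bar{\fD}$ which are not covered by Theorem \ref{MainThm} $(ii)$.
\end{rmk}

\begin{thebibliography}{99}

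\bibitem{beau} G. Beaujard, S. Mondal and B. Pioline, \emph{Quiver indices and Abelianization from Jeffrey-Kirwan residues}, arXiv:1907.01354.

\bibitem{brionvergne} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes. I. Rational functions and Jeffrey-Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999).

\bibitem{er} J. Engel and M. Reineke, \emph{Smooth models of quiver moduli}, Math. Z. \textbf{262} (2009).

\bibitem{fgs} S. A. Filippini, M. Garcia-Fernandez and J. Stoppa, \emph{Stability data, irregular connections and tropical curves}, Selecta Math. (N.S.) \textbf{23} (2017).

\bibitem{fs} S. A. Filippini and J. Stoppa, \emph{Scattering diagrams and Jeffrey-Kirwan residues}, arXiv:2312.03500.

\bibitem{gmn} D. Gaiotto, G. W. Moore and A. Neitzke, \emph{Four-dimensional wall-crossing via three-dimensional field theory}, Comm. Math. Phys. \textbf{299} (2010).

\bibitem{ghk} M. Gross, P. Hacking and S. Keel, \emph{Mirror symmetry for log Calabi-Yau surfaces I}, Publ. Math. IH\'ES \textbf{122} (2015). Section numbers refer to arXiv:1106.4977v1.

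\bibitem{gps} M. Gross, R. Pandharipande and B. Siebert, \emph{The tropical vertex}, Duke Math. J. \textbf{153} (2010).

\bibitem{js} D. Joyce and Y. Song, \emph{A theory of generalized Donaldson-Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem{king} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994).

\bibitem{laizhou} J. Lai and Y. Zhou, \emph{Mirror symmetry for log Calabi-Yau surfaces II}, arXiv:2201.12703.

\bibitem{mps} J. Manschot, B. Pioline and A. Sen, \emph{Wall crossing from Boltzmann black hole halos}, J. High Energy Phys. \textbf{07} (2011), 059.

\bibitem{mr} S. Mozgovoy and M. Reineke, \emph{Abelian quiver invariants and marginal wall-crossing}, Lett. Math. Phys. \textbf{104} (2014).

\bibitem{ontani} R. Ontani, \emph{Virtual invariants of critical loci in GIT quotients of linear spaces}, arXiv:2311.07400.

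\bibitem{os} R. Ontani and J. Stoppa, \emph{Log Calabi-Yau surfaces and Jeffrey-Kirwan residues}, arXiv:2109.13048.

\bibitem{reading} N. Reading, \emph{A combinatorial approach to scattering diagrams}, arXiv:1806.05094.

\bibitem{reinekeHN} M. Reineke, \emph{The Harder-Narasimhan system in quantum groups and cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003).

\bibitem{reinekePoisson} M. Reineke, \emph{Poisson automorphisms and quiver moduli}, J. Inst. Math. Jussieu \textbf{9} (2010).

\bibitem{rsw} M. Reineke, J. Stoppa and T. Weist, \emph{MPS degeneration formula for quiver moduli and refined GW/Kronecker correspondence}, Geom. Topol. \textbf{16} (2012).

\bibitem{rw} M. Reineke and T. Weist, \emph{Refined GW/Kronecker correspondence}, Math. Ann. \textbf{355} (2013).

\bibitem{ruddat} H. Ruddat and B. Siebert, \emph{Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. IH\'ES \textbf{132} (2020).

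\bibitem{stanley} R. P. Stanley, \emph{Enumerative combinatorics, Vol. 2}, Cambridge University Press, 1999.

\bibitem{weist} T. Weist, \emph{Localization in quiver moduli spaces}, Represent. Theory \textbf{17} (2013).

\end{thebibliography}

\end{document}
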